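\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\sn}{\mathsf{sn}}
\newcommand{\SL}{\mathsf{sl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\PM}{pm}

\begin{document}
\title{The Slope-Number of Almost All Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{slope-number} of a graph is the least number of edge slopes in a
straight-line drawing of it. Bar\'at, Matou\v{s}ek and Wood [\emph{Electron.\
J.\ Combin.}, 2006] and Pach and P\'alv\"olgyi [\emph{ibid.}] showed by
counting that it is unbounded for graphs of maximum degree five. Dujmovi\'c,
Suderman and Wood [\emph{Comput.\ Geom.}, 2007] asked how fast it can grow at
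bounded degree, and whether it is $o(n)$. We find the rate of growth for almost
all regular graphs of large fixed degree: for every $\Delta\geq22$, almost all
$\Delta$-regular $n$-vertex graphs have slope-number $n^{1-2/(\Delta-2)}$, up
to a polylogarithmic factor. The main part is the upper bound, which uses
drawings in which adjacent vertices are grid points congruent modulo a large
prime. We also show that the largest slope parameter of an $n$-vertex graph is
$(\frac12-o(1))n^2$, which settles a question of Ambrus, Bar\'at and Hajnal
asymptotically.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{drawing} of a graph puts the vertices at distinct points
of the plane and joins adjacent vertices by line segments, none of which may
pass through a third vertex. The \emph{slope-number} $\sn(G)$, introduced by
Wade and Chu~\cite{WC}, is the least number of distinct edge slopes in a
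drawing of $G$. A regular polygon shows that $\sn(G)\leq n$ for every
$n$-vertex graph.

Dujmovi\'c, Suderman and Wood~\cite{DSW04} asked whether the slope-number is
bounded in terms of the maximum degree $\Delta$. For $\Delta=3$ it is
\cite{KPPT,MP}. For $\Delta\geq5$ it is not, as Bar\'at, Matou\v{s}ek and
Wood~\cite{BMW} and Pach and P\'alv\"olgyi~\cite{PP} showed independently.
Pach and P\'alv\"olgyi obtained graphs that need $n^{1/2-1/(\Delta-2)-o(1)}$
slopes. From the counting lemma of~\cite{BMW}, Dujmovi\'c et al.~\cite{DSW07}
derived the lower bound $n^{1-8/(\Delta+4)-o(1)}$. They raised the problem of
finding the best possible bounds, and asked in particular whether $o(n)$ slopes
suffice at bounded degree. All these lower bounds come from counting, so one
would like to know how many slopes a typical regular graph really needs. We
answer this question for every large degree.

We say that \emph{almost all} $\Delta$-regular graphs have a property if the
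proportion of labelled $\Delta$-regular $n$-vertex graphs that have it tends
to $1$, where $\Delta$ is fixed and $n\to\infty$ with $\Delta n$ even.
Logarithms are natural.

\begin{theorem}\label{thm:Main}
For every $\Delta\geq22$, almost all $\Delta$-regular $n$-vertex graphs $G$
satisfy
$$n^{1-2/(\Delta-2)}(\log n)^{-6}\;\leq\;\sn(G)\;\leq\;
n^{1-2/(\Delta-2)}(\log n)^{\Delta+3}.$$
\end{theorem}

The upper bound is our main contribution. It shows that comparing the number
of graphs drawable with few slopes to the number of all $\Delta$-regular graphs
can never give a larger exponent. It also implies that, for every fixed
$\Delta\geq3$, almost all $\Delta$-regular graphs have slope-number $o(n)$. We
do not prove it for every graph of maximum degree $\Delta$.

The exponent has the following heuristic explanation. Place the vertices in a
$B\times B$ grid, and require the ends of each edge to be congruent modulo some
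prime close to $P$. Such edges have about $(B/P)^2$ slopes. Two random grid
points qualify with probability about $1/P$, so a placement should exist once
$B^{2n}P^{-\Delta n/2}\geq1$. A typical edge contains about $P$ grid points, so
it should miss the other vertices if $n\leq B^2/P$. Equality in both conditions
gives $n=P^{\Delta/2-1}$ and $n/P=n^{1-2/(\Delta-2)}$ slopes.

We make this rigorous by a second moment argument followed by concentration, a
scheme due to Frieze~\cite{Frieze}. As in the work of Backhausz, Bordenave and
Szegedy~\cite{BBS} on colourings of random regular graphs, the second moment is
governed by the possible couplings of two solutions. Two difficulties are
specific to our problem. The number of colours is a power of $n$, and we need
a single inequality that controls all couplings; it comes from two norm
estimates for residues modulo primes. Secondly, whether an edge passes through
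a vertex depends on the whole placement; we deal with this by an inequality for
random permutations.

The lower bound in Theorem~\ref{thm:Main} is easier, and holds in a wider
range.

\begin{theorem}\label{thm:Lower}
Almost all $\Delta$-regular $n$-vertex graphs have slope-number at least
$n^{1-2/(\Delta-2)}(\log n)^{-6}$ if $\Delta\geq6$, and at least
$n^{1/4}(\log n)^{-6}$ if $\Delta=5$.
\end{theorem}

Section~\ref{sec:Tools} lists the results that we take from the literature.
Theorem~\ref{thm:Lower} is proved in Section~\ref{sec:Lower}. The inequality
for couplings is the subject of Section~\ref{sec:Residues}, and the proof of
Theorem~\ref{thm:Main} is completed in Section~\ref{sec:Upper}.
Section~\ref{sec:Parameter} determines asymptotically the maximum of the
related slope parameter. Two auxiliary lemmas are proved in the appendices.

\section{Tools}\label{sec:Tools}

The lower bounds use the Milnor--Thom theorem, in the form given by Pollack and
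Roy, and the Szemer\'edi--Trotter theorem.

\begin{lemma}[\cite{PR}]\label{lem:Signs}
If $t\geq d\geq2$, then $t$ real polynomials of degree at most $D$ in $d$
variables attain at most $(50Dt/d)^d$ vectors of signs in $\{-1,0,1\}^t$.
\end{lemma}

\begin{lemma}[\cite{ST}]\label{lem:ST}
For any $m$ lines in the plane and any $j\geq2$, the number of points lying on
at least $j$ of the lines is $O(m^2/j^3+m/j)$.
\end{lemma}

We use two random multigraphs. In the \emph{pairing model} each vertex has
$\Delta$ half-edges, and all half-edges are paired uniformly at random. In the
\emph{matching model}, for even $n$, we take the union of $\Delta$ independent
uniformly random perfect matchings of $K_n$. A \emph{switching} replaces two
pairs $ab,cd$ of the pairing, or of one of the matchings, by $ac,bd$.

\begin{lemma}\label{lem:Models}
Fix $\Delta\geq3$, and let $n$ be large with $\Delta n$ even.
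\begin{enumerate}
\item[(a)] There are at least $(n/3\Delta)^{\Delta n/2}$ labelled
$\Delta$-regular $n$-vertex graphs.
\item[(b)] Both models are simple with probability bounded away from $0$.
Conditioned on this, the pairing model is uniform. A property that holds with
probability $1-o(1)$ in the matching model holds for almost all
$\Delta$-regular graphs of even order.
\item[(c)] In either model, if a switching changes the random variable $r$ by
at most $2$, then $\Pr[|r-\E r|\geq x]\leq2\exp(-x^2/4\Delta n)$.
\end{enumerate}
\end{lemma}

For (a) see \cite[Lemma~2]{BMW}. The last assertion of (b) is the contiguity
theorem of \cite{Janson,MRRW}. Part (c) is Azuma's inequality for the
martingale that exposes one pair at a time. See the survey \cite{Wormald} for
both (b) and (c).

Next come three bounds on permanents. They are due to Egorychev~\cite{Ego} and
Falikman~\cite{Fal}, to Br\'egman~\cite{Bregman}, and to Carlen, Lieb and
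Loss~\cite{CLL}, respectively.

\begin{lemma}\label{lem:Per}
Let $F$ be a nonnegative $m\times m$ matrix.
\begin{enumerate}
\item[(a)] If $F$ is doubly stochastic, then $\per F\geq m!/m^m\geq e^{-m}$.
\item[(b)] If $F$ is a $0/1$ matrix with row sums $d_u\geq1$, then
$\per F\leq\prod_u(d_u!)^{1/d_u}$.
\item[(c)] $\per F\leq m!\prod_u\bigl(\frac1m\sum_aF_{ua}^2\bigr)^{1/2}$.
\end{enumerate}
\end{lemma}

The last tool is Talagrand's inequality for the symmetric group. For a
permutation $y$ of $[m]$ and a nonempty set $\mathcal A$ of permutations, let
$d(y,\mathcal A)^2$ be the minimum of $\sum_v\Pr[\tilde y_v\neq y_v]^2$ over
all random permutations $\tilde y$ with values in $\mathcal A$.

\begin{lemma}[{\cite[Theorem~5.1]{Tal}}]\label{lem:Tal}
If $y$ is uniformly random, then
$\E\exp(d(y,\mathcal A)^2/16)\leq1/\Pr[y\in\mathcal A]$.
\end{lemma}

\section{Counting Drawings: Proof of Theorem~\ref{thm:Lower}}\label{sec:Lower}

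We refine the counting lemma of \cite{BMW} by random sampling, in the spirit of
Clarkson and Shor~\cite{CS}. A vertex with many potential neighbours is a point
of high multiplicity in the arrangement of lines through a small sample, and
there are few such points.

\begin{lemma}\label{lem:Count}
Fix $\Delta\geq5$ and put $a:=\max\{2,\Delta/2-1\}$. For
$2\leq k\leq n/\log n$, the number of labelled $\Delta$-regular $n$-vertex
graphs with slope-number at most $k$ is at most
$$2^{O(n)}\bigl(n^2k^a(\log n)^{3\Delta/2+1}\bigr)^n.$$
\end{lemma}

\begin{proof}
Fix a drawing of such a graph $G$ whose slopes are among distinct real numbers
$s_1,\dots,s_k$. Let $(x_v,y_v)$ be the position of $v$, and let $\ell(v,j)$ be
the line through $v$ with slope $s_j$. Let $d(v)$ be the number of $j$ for
which $\ell(v,j)$ contains another vertex, and let $D(v)$ be the power of two
with $d(v)\leq D(v)<2d(v)$. Call $v$ \emph{rich} if $d(v)\geq\log^3n$, and
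\emph{poor} otherwise.

Put each vertex into a set $R$ independently with probability $1/\log n$. By
the Chernoff bound, we can fix an outcome in which $|R|\leq2n/\log n$ and every
rich vertex $v$ lies on at least $D(v)/(4\log n)$ distinct lines $\ell(u,j)$
with $u\in R$. We encode $G$ in five steps.

(1) Record $R$, the set of rich vertices, and all the numbers $D(v)$. There
are $2^{O(n)}(\log n)^n$ possibilities.

(2) Record which of the lines $\ell(u,j)$ with $u\in R$ coincide, and which
triples of them are concurrent. This is decided by the signs of $n^{O(1)}$
polynomials of bounded degree in $2|R|+k=O(n/\log n)$ variables. By
Lemma~\ref{lem:Signs} there are $2^{O(n)}$ possibilities.

(3) For each rich $v\notin R$, record which intersection point of these lines
is $v$. The data in (2) determine the intersection points, each named by a pair
of lines, and their multiplicities. There are at most $nk$ lines, and
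$D(v)\leq2k$. So by Lemma~\ref{lem:ST} there are
$O(n^2k^2\log^3n/D(v)^3)$ possibilities for $v$.

(4) Record the signs of all the numbers $x_u-x_v$ and
$y_u-y_v-s_j(x_u-x_v)$. Let $n_0$ be the number of poor vertices outside $R$.
Take as variables the slopes and the coordinates of the vertices that are poor
or in $R$. There are $w=2n_0+O(n/\log n)$ variables, and by (3) all other
coordinates are known rational functions of them, of bounded degree. After
multiplying by the squares of the denominators, we need the signs of $O(n^2k)$
polynomials of bounded degree. Since $(n/w)^w\leq e^n$, Lemma~\ref{lem:Signs}
leaves at most $2^{O(n)}(nk)^{2n_0}$ possibilities.

(5) The signs determine the graph that joins consecutive vertices on the lines
$\ell(v,j)$. This graph contains $G$, and $v$ has degree at most $2D(v)$ in it.
Assign each edge of $G$ to an end with the smaller value of $D$. Record the
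number $o(v)$ of edges assigned to each $v$, and then the edges themselves.
Since $\prod_vD(v)^{o(v)}\leq\prod_vD(v)^{\Delta/2}$, there are at most
$2^{O(n)}\prod_vD(v)^{\Delta/2}$ possibilities.

In steps (3)--(5), the vertices of $R$ together contribute a factor $2^{O(n)}$.
Each other poor vertex contributes $O(n^2k^2(\log n)^{3\Delta/2})$. Each other
rich vertex contributes $O(n^2k^2D(v)^{\Delta/2-3}\log^3n)$, which is
$O(n^2k^a\log^3n)$. Multiplying these factors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Take $k:=\lfloor n^{(\Delta/2-2)/a}(\log n)^{-6}\rfloor$. Since
$6a\geq3\Delta/2+2$, the bound in Lemma~\ref{lem:Count} is at most
$2^{O(n)}(n^{\Delta/2}/\log n)^n$. By Lemma~\ref{lem:Models}(a), this is a
vanishing proportion of all $\Delta$-regular graphs.
\end{proof}

\section{Residues Modulo Primes}\label{sec:Residues}

In this section and the next, $\Delta\geq22$ is fixed, $n$ is even and large,
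and implied constants depend only on $\Delta$. Put
$$L:=(\log n)^\Delta,\qquad P:=(n/L)^{2/(\Delta-2)},\qquad
B:=\lceil P^{\Delta/4}L\rceil,$$
and $\delta:=P^{-2}$, $\lambda:=(\log n)^{-2}$. Then $n=P^{\Delta/2-1}L$, and
\begin{equation}\label{eq:Sizes}
n\geq P^{10}L,\qquad B\geq P^5,\qquad nP/B^2\leq1/L.
\end{equation}
Give the grid $\Omega:=\{1,\dots,B\}^2$ the uniform probability measure. For
$m\leq4P^2$, every residue class of $\Z^2$ modulo $m$ has measure
\begin{equation}\label{eq:Classes}
(1+O(P^{-3}))/m^2.
\end{equation}

Let $\PP$ be the set of primes in $[P,2P]$, and let
$q:=|\PP|=\Theta(P/\log n)$. A \emph{mark} is a pair
$(p,s)\in\PP\times\{+,-\}$. A point $z\in\Omega$ with mark $(p,s)$ has
\emph{type} $(p,s,z\bmod p)$. The set $T$ of types carries the probability
measure $\nu(p,s,c):=1/(2qp^2)$. Note that $\nu(t)\geq P^{-3}$ for all $t$, so
$|T|\leq P^3$. All norms and expectations on $\Omega$ and $T$ refer to these
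measures. For a real function $f$ on $T$, define a function on $\Omega$ by
$$(Af)(z):=\frac1{2q}\sum_{(p,s)}f(p,s,z\bmod p).$$
The proof of (c) below follows the pattern of Tomas's restriction
argument~\cite{Tomas}.

\begin{lemma}\label{lem:Norms}
For every real function $f$ on $T$:
\begin{enumerate}
\item[(a)] $\E Af=\E f+O(P^{-3})\,\E|f|$;
\item[(b)] if $\E f=0$, then $\|Af\|_2^2=O(P^{-1}\log n)\,\|f\|_2^2$;
\item[(c)] $\|Af\|_\Delta^2=O(P\log^{-4}n)\,\|f\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:Classes}.

For (b), let $f_p(c)$ be the average of $f(p,s,c)$ over $s$, so that $Af$ is
the average of the functions $f_p(z\bmod p)$. Subtract from each $f_p$ its mean
on $(\Z/p\Z)^2$. This does not change $Af$, and the average of $\|f_p\|_2^2$
remains at most $\|f\|_2^2$. By \eqref{eq:Classes} and the Chinese remainder
theorem, the inner product on $\Omega$ of $f_p$ and $f_{p'}$ is
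$O(P^{-3})\|f_p\|_2\|f_{p'}\|_2$ if $p\neq p'$. It is $O(\|f_p\|_2^2)$ if
$p=p'$. Hence $\|Af\|_2^2=O(1/q+P^{-3})\|f\|_2^2$.

For (c), observe that $AA^*$ has the symmetric nonnegative kernel
$$W(z,z')=\frac1q\sum_{p\in\PP}p^2\,\one[z\equiv z'\bmod p].$$
We have $W(z,z)\leq4P^2$ and $\E_{z'}W(z,z')\leq2$. Two distinct points of
$\Omega$ are congruent modulo at most $\log B/\log P\leq\Delta$ primes of
$\PP$, so $W=O(P\log n)$ off the diagonal. Thus for every $z$,
$$\E_{z'}W(z,z')^{\Delta/2}\leq\frac{(4P^2)^{\Delta/2}}{B^2}
+O\bigl((P\log n)^{\Delta/2-1}\bigr)=O(P^{\Delta/2}L^{-2}).$$
That is, $\|W(z,\cdot)\|_{\Delta/2}=O(P\log^{-4}n)$. Let
$\Delta':=\Delta/(\Delta-1)$. By Young's inequality for kernels, $AA^*$ has
norm $O(P\log^{-4}n)$ from $L^{\Delta'}$ to $L^\Delta$. Therefore
$$\|A^*g\|_2^2=\langle g,AA^*g\rangle=O(P\log^{-4}n)\|g\|_{\Delta'}^2,$$
and (c) follows by duality.
\end{proof}

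What matters is that the product of the bounds in (b) and (c) tends to zero. We
now apply this to couplings of types. A \emph{table} is a matrix
$N=(N_{tt'})_{t,t'\in T}$ of nonnegative integers with sum $n$, in which each
row $t$ has sum at most $(1+\delta)n\nu(t)$. There are at most $(n+1)^{P^6}$
tables. With the convention $0\log0=0$, define
$$J(N):=\sum_{t,t'}N_{tt'}\log\frac{N_{tt'}}{n\nu(t)\nu(t')},\qquad
\psi_N(t,t'):=\Bigl(\frac{N_{tt'}}{(1+\delta)n\nu(t)\nu(t')}\Bigr)^{1/2}.$$
Then $J(N)/n$ is a relative entropy, so $J(N)\geq0$. Also
$\E_{t'}\psi_N(t,t')^2\leq1$ for every $t$, and hence $\psi_N^2\leq P^3$. Let
$\Psi_N(z,z')$ be the function on $\Omega^2$ obtained by applying $A$ to each
variable of $\psi_N$.

\begin{lemma}\label{lem:Coupling}
For every table $N$,
$$\E_{z'}\|\Psi_N(\cdot,z')\|_\Delta^2\leq1-2\lambda J(N)/n+O(\delta).$$
\end{lemma}

\begin{proof}
Omit the subscript $N$. Let $a(t):=\E_{t'}\psi(t,t')\in[0,1]$, let
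$\psi_0(t,t'):=\psi(t,t')-a(t)$, and let $\sigma^2:=1-\E a^2$. Then
$\|\psi_0\|_2^2=\E\psi^2-\E a^2\leq\sigma^2$. Define
$$g_{z'}(t):=\bigl(A\psi_0(t,\cdot)\bigr)(z'),\qquad\xi_{z'}:=Ag_{z'},\qquad
b:=Aa,$$
so that $\Psi(\cdot,z')=b+\xi_{z'}$. Each function $\psi_0(t,\cdot)$ has mean
zero. Applying Lemma~\ref{lem:Norms}(c) and then (b) gives
$$\E_{z'}\|\xi_{z'}\|_\Delta^2
=O(P\log^{-4}n)\,\E_{z'}\|g_{z'}\|_2^2=O(\log^{-3}n)\,\sigma^2.$$
By Lemma~\ref{lem:Norms}(a), the function $\E_{z'}g_{z'}$ is $O(P^{-3})$
pointwise, and hence so is $\E_{z'}\xi_{z'}$. Since $0\leq a\leq1$, we have
$b^\Delta\leq b^2\leq A(a^2)$. So
$\|b\|_\Delta^\Delta\leq1-\sigma^2+O(P^{-3})$, and by concavity
$\|b\|_\Delta^2\leq1-2\sigma^2/\Delta+O(P^{-3})$.

Next we use the smoothness of $L^\Delta$. With $u=b+x\xi$, the second
derivative of $x\mapsto\|u\|_\Delta^2$ is at most
$$2(\Delta-1)\|u\|_\Delta^{2-\Delta}\,\E\bigl(|u|^{\Delta-2}\xi^2\bigr)
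\leq2(\Delta-1)\|\xi\|_\Delta^2$$
by H\"older's inequality. Hence
$$\|b+\xi\|_\Delta^2\leq\|b\|_\Delta^2+2\langle b^*,\xi\rangle
+(\Delta-1)\|\xi\|_\Delta^2,$$
where $b^*:=b^{\Delta-1}/\|b\|_\Delta^{\Delta-2}$ satisfies
$\|b^*\|_{\Delta'}=\|b\|_\Delta\leq1$. Take $\xi=\xi_{z'}$ and average over
$z'$. The three estimates above give
$$\E_{z'}\|\Psi(\cdot,z')\|_\Delta^2\leq1-\sigma^2/\Delta+O(\delta).$$

It remains to compare $\sigma^2$ with $J(N)$. For $0\leq x\leq P^{3/2}$ we have
$x^2\log x^2\leq x^2-1+O(\log n)(x-1)^2$. Moreover $\E\psi^2\leq1$, and so
$\E(\psi-1)^2\leq2-2\E a\leq2\sigma^2$. Thus
$$J(N)/n=(1+\delta)\,\E(\psi^2\log\psi^2)+\log(1+\delta)
\leq O(\sigma^2\log n)+\delta.$$
As $\lambda\log n\to0$, the lemma follows.
\end{proof}

\section{Drawings in the Grid: Proof of Theorem~\ref{thm:Main}}
\label{sec:Upper}

Let $S$ be the set of slopes of the nonzero integer vectors whose coordinates
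have absolute value at most $B/P$. Then
\begin{equation}\label{eq:Slopes}
|S|=O(B^2/P^2)=O(nL/P).
\end{equation}
If two distinct points of $\Omega$ are congruent modulo a prime in $\PP$, then
the line through them has its slope in $S$.

A \emph{placement} is a map $\phi:[n]\to\Omega$. A \emph{configuration}
consists of a placement and a mark for each vertex. Each vertex then has a
type, and we write $V_t$ for the set of vertices of type $t$. Let $\bar t$ be
$t$ with its sign reversed. Our edges will join $V_t$ to $V_{\bar t}$.

A pair of vertices $u,v$ is \emph{blocked} if $\phi(u)=\phi(v)$, or if the line
through $\phi(u)$ and $\phi(v)$ contains a third point of the set $\phi([n])$.
The placement $\phi$ is \emph{spread} if every table $N$ satisfies
$$\prod_{v}\|\Psi_N(\cdot,\phi(v))\|_\Delta\leq
\exp(-\lambda J(N)+C_0\delta n),$$
where $C_0$ is a constant fixed in the next proof. Put $\beta:=L^{-1/3}$. A
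configuration is \emph{good} if the following hold for all $t\in T$:
\begin{enumerate}
\item[(G1)] $|V_t|=|V_{\bar t}|$;
\item[(G2)] $(1-\delta)n\nu(t)\leq|V_t|\leq(1+\delta)n\nu(t)$;
\item[(G3)] each $v\in V_t$ forms a blocked pair with at most
$\beta|V_{\bar t}|$ vertices of $V_{\bar t}$;
\item[(G4)] at most $2n/P$ vertices share their point with another vertex;
\item[(G5)] $\phi$ is spread.
\end{enumerate}

\begin{lemma}\label{lem:Good}
A uniformly random configuration is good with probability at least
$\exp(-O(P^3\log n))$.
\end{lemma}

\begin{proof}
Exactly half of the signs are positive with probability at least $1/(n+1)$.
Given such signs, the histograms of the pairs $(p,\phi(v)\bmod p)$ on the two
halves are independent and identically distributed. They take at most
$(n+1)^{P^3}$ values, so they agree with probability at least $(n+1)^{-P^3}$.
Thus (G1) has probability at least $(n+1)^{-P^3-1}$. It now suffices to show
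that (G2)--(G5) all hold except with probability $\exp(-P^3\log^2n)$.

By \eqref{eq:Sizes}, \eqref{eq:Classes} and the Chernoff bound, (G2) fails for
a given $t$ with probability at most $\exp(-c\delta^2n/P^3)\leq\exp(-cP^3L)$.
Here and in the rest of this proof, $c$ denotes a positive constant.

Each vertex repeats an earlier point with conditional probability at most
$n/B^2\leq1/(PL)$. So there are at most $n/P$ repetitions, and (G4) holds,
except with probability $\exp(-cn/P)$.

For (G5), fix a table $N$. The variables
$\log(\delta+\|\Psi_N(\cdot,\phi(v))\|_\Delta)$ are independent and lie in
$[-2\log P,2\log P]$. Since $\log(\delta+x)\leq\delta+(x^2-1)/2$,
Lemma~\ref{lem:Coupling} shows that each has mean at most
$-\lambda J(N)/n+O(\delta)$. By Hoeffding's inequality, their sum exceeds its
mean by $\delta n$ with probability at most
$\exp(-c\delta^2n/\log^2n)\leq\exp(-cP^6L/\log^2n)$. Sum over all tables. For a
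suitable $C_0$, condition (G5) fails with probability at most $\exp(-P^6)$.

For (G3), fix $v$. Condition on $z:=\phi(v)$, on the type $t$ of $v$, and on
the set $V_{\bar t}$, whose size we may assume to satisfy (G2). Let $p$ be the
prime of $t$, and let $Q$ be the set of points of $\Omega$ congruent to $z$
modulo $p$. Then $|Q|=\Theta(B^2/P^2)$. The remaining points are independent.
Those of $V_{\bar t}$ are uniform in $Q$, and the others have density at most
$2$ on $\Omega$.

Consider the lines through $z$ and another point of $Q$. The \emph{height} of
such a line is the maximum norm $j$ of its primitive direction vector, so
$j\leq B/p$. At most $4j$ lines have height $j$. Apart from $z$, each of them
contains at most $B/j$ points of $\Omega$ and at most $B/(pj)$ points of $Q$.
Call a line \emph{low} if $j\leq B/(p\sqrt L)$. Not counting $z$, we obtain:
\begin{itemize}
\item all the lines together contain at most $4B^2/p$ points of $\Omega$;
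\item the low lines together contain at most $4B^2/(p^2\sqrt L)$ points of $Q$;
\item every other line contains at most $\sqrt L$ points of $Q$.
\end{itemize}

First expose the vertices outside $V_{\bar t}$. Except with probability
$\exp(-cn/P)$, at most $16n/P$ of them fall on the lines at points other than
$z$. Then expose the vertices of $V_{\bar t}$, of which there are at most
$n/P$, one at a time. Call one \emph{bad} if it falls on $z$, on a low line, or
on a line through $z$ that contains an earlier point other than $z$. Its
conditional probability of being bad is at most
$$\frac1{|Q|}\Bigl(1+\frac{4B^2}{p^2\sqrt L}+\frac{17n\sqrt L}{P}\Bigr)
=O(L^{-1/2})=o(\beta).$$
So at most $\beta|V_{\bar t}|/2$ vertices are bad, except with probability
$\exp(-c\beta n/P^3)\leq\exp(-P^7)$. A vertex of $V_{\bar t}$ that is blocked
with $v$ but is not bad is the first on its line, and is followed on that line
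by a bad vertex. Hence the blocked vertices are at most twice as many as the
bad ones. A union bound over $v$ finishes the proof.
\end{proof}

Consider a good configuration and a pair $\{t,\bar t\}$. By (G1), (G3) and
Lemma~\ref{lem:Regular} in Appendix~A, the unblocked pairs between $V_t$ and
$V_{\bar t}$ contain a spanning regular bipartite graph of degree
$$\rho_t|V_t|:=\lfloor(1-2\beta)|V_t|\rfloor.$$
Here $1-3\beta\leq\rho_t\leq1$. Choose such a graph uniformly at random,
independently for each pair, and let $H$ be their union. For a configuration
that is not good, let $H$ be empty. We call a configuration together with $H$ a
\emph{scheme}. The distribution of a random scheme is invariant under
relabelling the vertices.

Let $\PM(H)$ denote the number of perfect matchings of $H$. For a scheme $X$
and a perfect matching $M$ of $K_n$, put
$$\Lambda(X,M):=\one[M\subseteq H]\,\PM(K_n)/\PM(H)$$
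if $X$ is good, and $\Lambda(X,M):=0$ otherwise. Let $X_1,\dots,X_\Delta$ be
random schemes that share one uniformly random placement $\phi$ and are
independent given $\phi$. For perfect matchings $M_1,\dots,M_\Delta$, define
$$Z:=\E_{X_1,\dots,X_\Delta}\prod_{i=1}^\Delta\Lambda(X_i,M_i).$$
We regard $Z$ as a random variable in the matching model. If $X$ is good, then
$\E_M\Lambda(X,M)=1$. So Jensen's inequality and Lemma~\ref{lem:Good} give
\begin{equation}\label{eq:First}
\E Z=\E_\phi\Pr[X_1\text{ is good}\mid\phi]^\Delta
\geq\Pr[X_1\text{ is good}]^\Delta\geq e^{-O(\delta n)}.
\end{equation}

Let $X'_1,\dots,X'_\Delta$ be an independent copy of $X_1,\dots,X_\Delta$, with
placement $\phi'$. We use primes for all objects that belong to the copy. Then
\begin{equation}\label{eq:Second}
\E Z^2=\E\prod_{i=1}^\Delta\Phi(X_i,X'_i),\qquad\text{where}\quad
\Phi(X,X'):=\frac{\PM(K_n)\,\PM(H\cap H')}{\PM(H)\,\PM(H')}
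\end{equation}
if both schemes are good, and $\Phi(X,X'):=0$ otherwise.

For two schemes $X,X'$, let $V_{tt'}:=V_t\cap V'_{t'}$ and
$N_{tt'}:=|V_{tt'}|$. Every edge of $H\cap H'$ joins some $V_{tt'}$ to
$V_{\bar t\bar t'}$. So $\Phi(X,X')=0$ unless both schemes are good and
$N_{tt'}=N_{\bar t\bar t'}$ for all $t,t'$. In that case we call $X$ and $X'$
\emph{compatible}, and $N$ is a table by (G2). Writing $d_v$ for the degree of
$v$ in $H\cap H'$, define
$$Y(X,X'):=\sum_{t,t'}\sum_{v\in V_{tt'}}
\Bigl(\frac{d_v}{\rho_t\rho'_{t'}N_{tt'}}-1\Bigr).$$
This quantity accounts for the pairs that were discarded when $H$ and $H'$ were
formed.

\begin{lemma}\label{lem:Ratio}
If $X$ and $X'$ are compatible, then
$$\Phi(X,X')\leq\exp\bigl(\tfrac12J(N)+\tfrac12Y(X,X')+O(\delta n)\bigr).$$
\end{lemma}

\begin{proof}
Stirling's formula gives $\PM(K_n)\leq2(n/e)^{n/2}$. By Lemma~\ref{lem:Per}(a),
$$\PM(H)\geq\prod_t(\rho_t|V_t|/e)^{|V_t|/2},$$
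and similarly for $H'$. We may assume that all $d_v\geq1$. For $1\leq d\leq n$,
the bound $d!\leq e\sqrt d\,(d/e)^d$ gives $(d!)^{1/d}\leq(d+3\log n)/e$. Apply
Lemma~\ref{lem:Per}(b) to both sides of the bipartite graph $H\cap H'$, and
take the geometric mean. Using $x\leq e^{x-1}$, we get
\begin{align*}
\PM(H\cap H')&\leq\prod_v\Bigl(\frac{d_v+3\log n}{e}\Bigr)^{1/2}\\
&\leq\exp\bigl(\tfrac12Y+O(|T|^2\log n)\bigr)
\prod_{t,t'}\Bigl(\frac{\rho_t\rho'_{t'}N_{tt'}}e\Bigr)^{N_{tt'}/2}.
\end{align*}
Here $|T|^2\log n\leq\delta n$. In the quotient $\Phi$, the powers of $e$,
$\rho_t$ and $\rho'_{t'}$ cancel, and we are left with
$$\Phi(X,X')\leq\exp\bigl(\tfrac12Y+O(\delta n)\bigr)
\prod_{t,t'}\Bigl(\frac{nN_{tt'}}{|V_t||V'_{t'}|}\Bigr)^{N_{tt'}/2}.$$
Now apply (G2) to the denominators.
\end{proof}

\begin{lemma}\label{lem:Blocking}
Let $K:=\log^3n$. For independent random schemes $X$ and $X'$,
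$$\E\bigl(\one[X,X'\text{ are compatible}]\,e^{KY(X,X')}\bigr)
\leq e^{O(P^6)}.$$
\end{lemma}

\begin{proof}
For $u\in V_t$ and $v\in V_{\bar t}$, let
$\theta(u,v):=\one[uv\in H]/\rho_t$, and define $\theta'$ likewise. For
compatible schemes,
$$Y=\sum_{t,t'}\frac1{N_{tt'}}\sum_{u\in V_{tt'}}
\sum_{v\in V_{\bar t\bar t'}}\bigl(\theta(u,v)\theta'(u,v)-1\bigr),$$
where empty classes are omitted. The identity
$\theta\theta'-1=(\theta-1)\theta'+(\theta'-1)$ splits $Y$ as $Y_1+Y_2$. By the
Cauchy--Schwarz inequality, it suffices to prove the stated bound with $2KY_1$,
and with $2KY_2$, in place of $KY$.

Relabel $X$ by a random permutation that acts uniformly and independently on
each set $V_t$. This changes neither the joint distribution of $X$ and $X'$,
nor the sets $V_{tt'}$, nor compatibility. So we may fix compatible $X$ and
$X'$, and average over this relabelling only.

For each type $t$ with positive sign, define two matrices indexed by
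$V_t\times V_{\bar t}$. The first is $\Gamma_t:=\theta-1$. Its entries lie in
$[-1,4\beta]$, and its rows and columns sum to zero because $H$ is regular
between $V_t$ and $V_{\bar t}$. The second is
$$C_t(u,v):=\theta'(u,v)/(2N_{tt'})\qquad
\text{for }u\in V_{tt'},\ v\in V_{\bar t\bar t'},\ t'\in T,$$
with all other entries zero. Since $0\leq\theta'\leq2$, its row and column sums
are at most $1$, and the squares of its entries sum to at most $|T|$. After the
relabelling,
$$2KY_1=8K\sum_t\sum_{u,v}C_t(u,v)\,\Gamma_t(x_u,y_v),$$
where $x$ and $y$ are uniform permutations of $V_t$ and $V_{\bar t}$, all
independent. We have $K^2\beta=(\log n)^{6-\Delta/3}\to0$. Hence
Lemma~\ref{lem:Bilinear} in Appendix~B, with $\kappa=8K$ and $\gamma=4\beta$,
bounds the average of $e^{2KY_1}$ by $(2e^{|T|})^{|T|}=e^{O(P^6)}$.

For $Y_2$, exchange the roles of $X$ and $X'$, and use $1$ in place of
$\theta'$ in the definition of $C_t$.
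\end{proof}

\begin{lemma}\label{lem:Positive}
$\Pr[Z>0]\geq e^{-O(\delta n)}$.
\end{lemma}

\begin{proof}
Fix tables $N_1,\dots,N_\Delta$, and put $J:=\sum_iJ(N_i)$. Let $\EE$ be the
event that, for every $i$, the schemes $X_i$ and $X'_i$ are compatible and have
table $N_i$. Let $t_i(v)$ and $t'_i(v)$ be the types of $v$ in $X_i$ and
$X'_i$. On $\EE$, the placement $\phi'$ is spread, and
$$\Pi:=\prod_i\prod_v\psi_{N_i}(t_i(v),t'_i(v))
=e^{J/2}(1+\delta)^{-\Delta n/2}.$$
Now fix any spread $\phi'$, and average $\Pi$ over $\phi$ and all the marks,
which are independent. By H\"older's inequality, the result is
$$\prod_v\E_z\prod_i\Psi_{N_i}(z,\phi'(v))
\leq\prod_i\prod_v\|\Psi_{N_i}(\cdot,\phi'(v))\|_\Delta
\leq e^{-\lambda J+O(\delta n)}.$$
Since $\Pi\geq0$, comparing the last two displays yields
$$\Pr[\EE]\leq\exp\bigl(-(\tfrac12+\lambda)J+O(\delta n)\bigr).$$

By Lemma~\ref{lem:Ratio}, H\"older's inequality and Lemma~\ref{lem:Blocking},
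\begin{align*}
\E\Bigl(\one_\EE\prod_i\Phi(X_i,X'_i)\Bigr)
&\leq e^{J/2+O(\delta n)}\Pr[\EE]^{1-\Delta/(2K)}
\prod_i\bigl(\E\,\one_\EE\,e^{KY(X_i,X'_i)}\bigr)^{1/(2K)}\\
&\leq\exp\Bigl(\tfrac12J-\bigl(1-\tfrac\Delta{2K}\bigr)
\bigl(\tfrac12+\lambda\bigr)J+O(\delta n)\Bigr).
\end{align*}
This is at most $e^{O(\delta n)}$, because $J\geq0$ and $\lambda K\to\infty$.
There are at most $(n+1)^{\Delta P^6}=e^{O(\delta n)}$ choices of the tables,
so \eqref{eq:Second} gives $\E Z^2\leq e^{O(\delta n)}$. Finally,
$\Pr[Z>0]\geq(\E Z)^2/\E Z^2$, and \eqref{eq:First} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The lower bound is Theorem~\ref{thm:Lower}. For the upper bound, let $r(G)$ be
the least number of vertices whose deletion from $G$ leaves a graph that can be
drawn with slopes in $S$. We ignore loops and multiplicities of edges. The
deleted vertices can be put back one at a time, each at a point off all lines
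through two earlier vertices. So if $G$ has maximum degree $\Delta$, then
\begin{equation}\label{eq:Delete}
\sn(G)\leq|S|+\Delta\,r(G).
\end{equation}

Let $G$ be drawn from the matching model. If $Z>0$, then there are good schemes
$X_1,\dots,X_\Delta$ with a common placement $\phi$ such that
$M_i\subseteq H_i$ for all $i$. Every edge of $G$ is then unblocked, and its
ends are congruent modulo a prime in $\PP$. Delete the vertices that share
their point with another vertex. On the remaining graph, $\phi$ is a drawing
with slopes in $S$. By (G4) and Lemma~\ref{lem:Positive},
$$\Pr[r(G)\leq2n/P]\geq e^{-O(n/P^2)}.$$
A switching changes $r$ by at most $2$, since we can delete one end of each new
edge. Hence Lemma~\ref{lem:Models}(c) forces $\E r=O(n/P)$. As
$n/P^2\to\infty$, the same inequality shows that $r=O(n/P)$ with probability
$1-o(1)$. By Lemma~\ref{lem:Models}(b), almost all $\Delta$-regular graphs of
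even order satisfy $r=O(n/P)$.

When $\Delta$ is even we must also treat the odd order $n+1$, and we keep the
same set $S$. By Lemma~\ref{lem:Models}(b), the pairing model on $n$ vertices
satisfies $r=O(n/P)$ with probability bounded away from $0$. By
Lemma~\ref{lem:Models}(c), it does so with probability $1-o(1)$. Take a random
pairing on $n+1$ vertices, delete the last vertex, and pair the freed
half-edges at random. By symmetry the result is a uniform pairing on $n$
vertices, and $r$ has decreased by at most $1$. So $r=O(n/P)$ with probability
$1-o(1)$ on $n+1$ vertices too, and this persists when we condition on
simplicity.

By \eqref{eq:Slopes} and \eqref{eq:Delete}, almost all $\Delta$-regular graphs
have slope-number
$$O(nL/P)=O\bigl(n^{1-2/(\Delta-2)}(\log n)^{\Delta^2/(\Delta-2)}\bigr).$$
Since $\Delta^2/(\Delta-2)<\Delta+3$, the theorem follows.
\end{proof}

For $3\leq\Delta\leq21$, the matching model of degree $\Delta$ is a subgraph of
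the one of degree $22$. So the same proof shows that almost all
$\Delta$-regular graphs have slope-number at most $n^{9/10}\log^{25}n$. We
expect the exponent $1-2/(\Delta-2)$ to be correct for every $\Delta\geq5$, but
our estimates need $n$ to be much larger than the number of pairs of types. We
also leave open whether the upper bound in Theorem~\ref{thm:Main} holds for
every graph of maximum degree $\Delta$.

\section{The Slope Parameter}\label{sec:Parameter}

A point set and a set $S$ of slopes \emph{represent} the graph in which two
points are adjacent exactly when the line through them has its slope in $S$.
Ambrus, Bar\'at and Hajnal~\cite{ABH} defined the \emph{slope parameter}
$\SL(G)$ as the least size of $S$ in a representation of $G$, and asked for its
maximum over $n$-vertex graphs. Generic points give
$\SL(G)\leq|E(G)|\leq\binom n2$, and a lower bound of order $n^2/\log n$ was
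proved in \cite[Theorem~4]{BMW}. It turns out that the trivial upper bound is
asymptotically right.

\begin{theorem}
For all large $n$, some $n$-vertex graph $G$ has
$$\SL(G)\geq\binom n2-17n^{3/2}\sqrt{\log n}.$$
\end{theorem}

\begin{proof}
Any $n$ distinct labelled points partition the pairs of labels into classes of
equal slope. The partition is determined by the signs of at most $n^4$
quadratic polynomials in $2n$ variables. By Lemma~\ref{lem:Signs}, at most
$n^{7n}$ partitions arise.

Put $\gamma:=\sqrt{(\log n)/n}$ and $s:=16n^{3/2}\sqrt{\log n}$. Let $G$
contain each pair independently with probability $1-\gamma$. A class of size
$j\geq2$ consists only of edges, or only of non-edges, with probability
$$(1-\gamma)^j+\gamma^j\leq\bigl((1-\gamma)^2+\gamma^2\bigr)^{j/2}
\leq e^{-\gamma j/2}.$$
Consider a partition in which at least $s$ pairs lie in classes of size at
least two. Then $E(G)$ is a union of its classes with probability at most
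$e^{-\gamma s/2}=n^{-8n}$. So with probability $1-o(1)$, no such partition
comes from a representation of $G$, and hence $\SL(G)\geq|E(G)|-s$. Also
$|E(G)|\geq\binom n2-\gamma n^2$ with probability $1-o(1)$.
\end{proof}

\appendix

\section{Regular Subgraphs}

\begin{lemma}\label{lem:Regular}
Let $0<\beta\leq1/6$. A bipartite graph with $m$ vertices on each side and
minimum degree at least $(1-\beta)m$ has a spanning regular subgraph of degree
$D:=\lfloor(1-2\beta)m\rfloor$.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, it suffices to show that any two sets of sizes
$xm$ and $ym$ on opposite sides are joined by at least $D(x+y-1)m$ edges. We
may assume that $x\leq y$ and $x+y>1$. There are at least $x(y-\beta)m^2$ such
edges, and
\begin{align*}
x(y-\beta)-(1-2\beta)(x+y-1)&=(1-y)(1-x-2\beta)+\beta x\\
&=(1-x)(1-y)+\beta(x+2y-2).
\end{align*}
The first expression on the right is nonnegative if $x\leq1-2\beta$. Otherwise
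$y\geq x>2/3$, and the second is nonnegative.
\end{proof}

\section{Bilinear Sums over Permutations}

\begin{lemma}\label{lem:Bilinear}
Let $\Gamma$ and $C$ be real $m\times m$ matrices, where $m\geq2$. Suppose that
the entries of $\Gamma$ lie in $[-1,\gamma]$ and that its rows and columns sum
to zero. Suppose that $C$ is nonnegative with row and column sums at most $1$,
and let $s:=\sum_{u,v}C(u,v)^2$. Let $x$ and $y$ be independent uniformly
random permutations of $[m]$. If $\kappa\geq1$ and $\kappa^2\gamma\leq1/256$,
then
$$\E\exp\Bigl(\kappa\sum_{u,v}C(u,v)\,\Gamma(x_u,y_v)\Bigr)\leq2e^s.$$
\end{lemma}

\begin{proof}
Give $[m]$ the uniform probability measure, and let $g_b:=\Gamma(\cdot,b)$.
This function has mean zero, and $(g_b+1)(\gamma-g_b)\geq0$, so
$\|g_b\|_2^2\leq\gamma$. For fixed $y$, put
$$F_u:=\sum_vC(u,v)\,g_{y_v},\qquad
f(y):=\Bigl(\sum_u\|F_u\|_2^2\Bigr)^{1/2}.$$
Each $F_u$ has mean zero, and $2\kappa F_u\leq2\kappa\gamma\leq1$. Since
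$e^w\leq1+w+w^2$ for $w\leq1$, Lemma~\ref{lem:Per}(c) gives
$$\E_x\prod_ue^{\kappa F_u(x_u)}
\leq\prod_u\bigl(\E\,e^{2\kappa F_u}\bigr)^{1/2}\leq e^{2\kappa^2f(y)^2}.$$

Since $\sum_bg_b=0$, we have $\E\langle g_{y_v},g_{y_{v'}}\rangle\leq0$ for
$v\neq v'$. Thus $\E f(y)^2\leq\gamma s$, and the set
$\mathcal A:=\{y:f(y)^2\leq2\gamma s\}$ has probability at least $1/2$.

Given $y$, choose a random $\tilde y\in\mathcal A$ that attains
$d:=d(y,\mathcal A)$, and put $\alpha_v:=\Pr[\tilde y_v\neq y_v]$. Then
$\|g_{y_v}-\E g_{\tilde y_v}\|_2\leq2\sqrt\gamma\,\alpha_v$. The operator norm
of $C$ on $\ell^2$ is at most $1$, so by the triangle inequality
$$f(y)\leq\E f(\tilde y)+2\sqrt\gamma\,
\Bigl(\sum_u\Bigl(\sum_vC(u,v)\alpha_v\Bigr)^2\Bigr)^{1/2}
\leq\sqrt{2\gamma s}+2\sqrt\gamma\,d.$$
Therefore
$2\kappa^2f(y)^2\leq8\kappa^2\gamma s+16\kappa^2\gamma d^2\leq s+d^2/16$, and
Lemma~\ref{lem:Tal} completes the proof.
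\end{proof}

\end{document}
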